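\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[a4paper,margin=2.7cm]{geometry}
\newtheorem{theo}{Theorem}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cM}{\mathcal M}
\newcommand{\cS}{\mathcal S}
\newcommand{\eT}{\mathsf T}
\newcommand{\eTH}{\mathsf{TH}}
\newcommand{\eG}{\mathsf G}
\newcommand{\sC}{\mathbb C}
\newcommand{\sR}{\mathbb R}
\newcommand{\sT}{\mathbb T}
\newcommand{\sZ}{\mathbb Z}
\newcommand{\oP}{\overline{\Pi}}
\DeclareMathOperator{\smb}{smb}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\wind}{wind}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\proof}{\noindent{\bf Proof.} }
\newcommand{\qed}{\hfill$\Box$\medskip}
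\newcommand{\step}[1]{\medskip\noindent{\bf #1}}

\begin{document}
\title{An exact symbol and an index formula for Toeplitz plus Hankel operators on Banach sequence lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $X$ be a Banach sequence lattice, separable or with the Fatou property, on which the discrete Hilbert transform is bounded. For the Banach algebra generated on $X$ by Toeplitz and Hankel operators with piecewise continuous generating functions, we prove a Fredholm criterion and an index formula. Both depend on $X$ only through two numbers. We also prove that the symbol of an operator vanishes only if the operator is compact. For $X=l^p$ this settles a question left open by Roch and Silbermann.
\end{abstract}

\noindent{\bf Keywords:} Toeplitz plus Hankel operators, Fredholm index, sequence lattices, semisimplicity\\
{\bf 2020 AMS-MSC:} Primary: 47B35, secondary: 47A53, 47L80, 46B45

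\section{Introduction}

All sequences in this paper are complex and indexed by $\sZ^+=\{0,1,\dots\}$. We write $l^0$ for the space of finitely supported sequences, $P_n$ for the projection onto the first $n$ coordinates, and $Q_n:=I-P_n$. A {\em sequence lattice} is a Banach space $X\supseteq l^0$ of sequences in which $|x|\le|y|$ and $y\in X$ imply $x\in X$ and $\|x\|\le\|y\|$, and which is of one of the two customary types: either $l^0$ is dense in $X$, or $X$ has the Fatou property. The latter means that $X$ consists of all $x$ with $\sup_n\|P_nx\|<\infty$ and that this supremum is $\|x\|$. The associate space $X'$ consists of the sequences $y$ for which $\|y\|_{X'}:=\sup_{\|x\|\le1}\sum|x_jy_j|$ is finite.

Let $L(X)$ and $K(X)$ be the algebras of bounded and of compact operators on $X$. For an infinite matrix $B$ we put $\|B\|_X:=\sup_n\|P_nBP_n\|_{L(X)}$. The discrete Hilbert transform $\Gamma$ has the entries $1/(j-l)$ for $j\ne l$ and zeros on its diagonal. We call $X$ {\em admissible} if $\|\Gamma\|_X<\infty$. Examples are the spaces $l^p$, $1<p<\infty$, with an arbitrary Muckenhoupt $A_p$ weight, and all rearrangement-invariant sequence lattices with non-trivial Boyd indices, such as reflexive Orlicz spaces and the Lorentz spaces $l^{p,q}$ with $1<p<\infty$, $1\le q\le\infty$.

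A bounded function $a$ on the unit circle $\sT$ with Fourier coefficients $a_n$ generates the Toeplitz and Hankel matrices
\[
T(a):=(a_{j-l})_{j,l\ge0},\qquad H(a):=(a_{j+l+1})_{j,l\ge0}.
\]
The sawtooth $f(e^{i\theta}):=\frac12-\frac{\theta}{2\pi}$, $0<\theta<2\pi$, has $T(f)=\Gamma/(2\pi i)$. Thus admissibility is necessary if Toeplitz operators with piecewise linear generating functions are to be bounded. It will be our only assumption on $X$.

Let $PC$ be the algebra of functions which have one-sided limits $a(t^\pm)$ at each $t\in\sT$, the orientation being counter-clockwise. Let $PC_X$ consist of those $a\in PC$ which are limits of piecewise constant functions in the norm $\|a\|_\infty+\|T(a)\|_X+\|H(a)\|_X$. For $X=l^p$ this is the usual algebra $PC_p$, and for every admissible $X$ it contains all functions of bounded variation (Lemma \ref{l2}). We denote by $\eT(PC_X)$ the closed subalgebra of $L(X)$ generated by the $T(a)$ with $a\in PC_X$, and by $\eTH(PC_X)$ the one generated by the $T(a)+H(b)$ with $a,b\in PC_X$.

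We shall attach a matrix-valued symbol to each operator in $\eTH(PC_X)$ and show that it decides the Fredholm property (Theorem \ref{tF}), determines the operator up to a compact summand (Theorem \ref{tK}), and gives the index as a winding number (Theorem \ref{tI}).

Let us describe the earlier work. The Fredholm theory of $\eT(PC_p)$ is due to Gohberg, Krupnik and Duduchava; see \cite{BSi}. The algebra $\eTH(PC_2)$ was described by Power \cite{Po} and Silbermann \cite{Sil}. Our starting point is the paper \cite{RS} by Roch and Silbermann, which contains the case $X=l^p$ of Theorems \ref{tF} and \ref{tI}, apart from the statement on semi-Fredholm operators. Section 2 of that paper points out that, for $p\neq2$, it is unknown whether the radical of $\eT(PC_p)/K(l^p)$ is trivial and whether an operator with symbol zero is compact. Theorem \ref{tK} and Corollary \ref{cR} answer both questions affirmatively, for the larger algebra $\eTH(PC_X)$ too. Later work on Toeplitz plus Hankel operators, for instance \cite{BaE,DS}, has dealt with invertibility on Hardy spaces, which we do not consider.

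Less is known outside the $l^p$ scale. For general Muckenhoupt weights, the circular arcs in essential spectra thicken to horns. This phenomenon, found by Spitkovsky, was established for Wiener--Hopf operators in \cite{BSp}. B\"ottcher and Seybold proved it on weighted $l^p$-spaces, for Toeplitz operators \cite{BSe1} and for an algebra of discrete pseudodifferential operators without flip \cite{BSe2}. Karlovich \cite{Kar} studied singular integral operators on weighted Banach function spaces, and Karlovych and Thampi \cite{KT} recently proved that Fredholm Toeplitz operators on reflexive rearrangement-invariant sequence spaces are one-sided invertible. As far as we know, Theorems \ref{tF} and \ref{tI} are new for Toeplitz plus Hankel operators on $l^p$ with a general Muckenhoupt weight, and on general admissible lattices they are new even for a single Toeplitz operator.

Our proofs do not depend on the results of \cite{RS}, and they use no local principle. Several of the tools have precedents. Discretized Mellin convolutions are a standard device, see \cite{HRS}; a calculus for them on $l^2$ appears in \cite{BeS}. Lemma \ref{l1} rests on a finite-dimensional case of a factorization theorem of Kalton, Lorist and Weis \cite[Chapter 2]{KLW}. Step 4 of Section \ref{s3} is an analogue of Ridge's theorem \cite{Ri} on weighted shifts. Section \ref{s4} is related to the extrapolation of compactness in \cite{HL,LN}. There, however, the operator is assumed to be bounded on a whole scale of weighted spaces, whereas an element of $\eTH(PC_X)$ is given on $X$ only.

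\section{Admissible lattices}\label{s2}

From now on $X$ is admissible. Then so is $X'$. We write $X_0$ and $X'_0$ for the closures of $l^0$ in $X$ and $X'$, and we put
\[
\omega_j:=j+\tfrac12,\qquad \Gamma_+:=\Big(\frac1{\omega_j+\omega_l}\Big)_{j,l\ge0},\qquad Y_t:=\diag(t^{-j})_{j\ge0}\quad(t\in\sT).
\]
The $Y_t$ are isometries on every sequence lattice. A matrix is called {\em finite} if it has only finitely many non-zero entries.

Let $\cM$ be the set of matrices $B$ with $\|B\|_X<\infty$ whose columns lie in $X_0$ and whose rows lie in $X_0'$. These matrices act on $X$ with operator norm $\|B\|_X$, and they form a Banach algebra under the matrix product. Transposition maps $\cM$ isometrically onto the corresponding algebra for $X'$. If $|B_{jl}|\le C_{jl}$ and $C\in\cM$, then $B\in\cM$ and $\|B\|_X\le\|C\|_X$. The closure $\cK$ of the finite matrices is an ideal of $\cM$ which consists of compact operators; for reflexive $X$ it equals $K(X)$. We write $A\equiv B$ if $A-B\in\cK$. Note that $A\equiv Q_nAQ_n$ for all $A\in\cM$, and that operators in $\cK$ map bounded, coordinatewise null sequences of vectors to norm null sequences.

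For a weight $w>0$ on $\sZ^+$, let $l^2(w)$ have the norm $\|x\|_w=(\sum|x_j|^2w_j)^{1/2}$, and write $\|B\|_w:=\|B\|_{l^2(w)}$. Put $w(J):=\sum_{j\in J}w_j$ and $[w]:=\sup_J|J|^{-2}w(J)w^{-1}(J)$, the supremum being taken over finite intervals $J$. We use the following classical facts.
\begin{itemize}
\item[(W1)] $\|\Gamma\|_w$ and $\|\Gamma_+\|_w$ are bounded in terms of $[w]$. This is the discrete Hunt--Muckenhoupt--Wheeden theorem \cite{HMW}, applied to the extension $w_{-j-1}:=w_j$.
\item[(W2)] For each $\kappa$ there are $r>1$ and $\kappa_1$ such that $[w]\le\kappa$ implies $[w^r]\le\kappa_1$. This is the reverse H\"older inequality \cite{CF}.
\item[(W3)] For a finite matrix $B$, the function $\theta\mapsto\log\|B\|_{v^{1-\theta}w^\theta}$ is convex on $\sR$, by the three lines theorem. By H\"older's inequality, $[v^{\theta_1}w^{\theta_2}]\le[v]^{\theta_1}[w]^{\theta_2}$ if $\theta_1,\theta_2\ge0$ and $\theta_1+\theta_2\le1$.
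\end{itemize}

\begin{lemma}\label{l1}
There is a constant $\kappa=\kappa(X)$ with the following property. For any two finite matrices $B$ and $E$ there is a weight $w$ such that
\[
[w]\le\kappa,\qquad \|B\|_X\le3\|B\|_w,\qquad \|E\|_w\le8\|E\|_X.
\]
\end{lemma}

\proof We work in $P_nX$ with $n\ge2$ so large that $B$ and $E$ act there. We may assume that $\|B\|_X=3$ and $\|E\|_X\in\{0,1\}$. Put $T_1:=P_n\Gamma P_n/\|\Gamma\|_X$ and $T_2:=E$, and choose $x$ with $\|x\|=1$ and $\|Bx\|=3$. Consider the convex subset of $\sR^n$ formed by the vectors
\begin{equation}\label{econv}
|Bx|^2-|x|^2+\sum_{i=1}^2\sum_m\big(64|g_{im}|^2-|T_ig_{im}|^2\big),
\end{equation}
where $(g_{im})$ is any finite family in $\sC^n$. Let $F:=(\sum_{i,m}|g_{im}|^2)^{1/2}$ and $R_i:=(\sum_m|T_ig_{im}|^2)^{1/2}$. Krivine's form of Grothendieck's inequality \cite[Theorem 1.f.14]{LT}, which holds with a constant less than $2$ for real and for complex scalars, gives $\|R_i\|\le2\|F\|$. If the vector (\ref{econv}) were $\le0$, we would have $\max(|Bx|,8F)\le|x|+R_1+R_2$. This gives first $\|F\|\le1/4$ and then $\|Bx\|\le2$, a contradiction.

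So the convex set misses the open negative orthant. By separation, there is a non-zero $w\ge0$ whose scalar product with each vector (\ref{econv}) is non-negative. Hence $\|Bx\|_w\ge\|x\|_w$ and, by scaling, $\|T_ig\|_w\le8\|g\|_w$ for all $g$. The off-diagonal entries of $T_1$ are non-zero, so one vanishing coordinate of $w$ would force $w=0$. Thus $w>0$, and the two norm estimates hold.

Put $c:=8\|\Gamma\|_X$. Split an interval $J\subseteq\{0,\dots,n-1\}$ with $|J|\ge2$ into two intervals $J_1,J_2$ of length at least $|J|/3$. Testing $P_n\Gamma P_n$ on $w^{-1}\chi_{J_1}$ and on $w^{-1}\chi_{J_2}$ shows that $w(J_2)w^{-1}(J_1)$ and $w(J_1)w^{-1}(J_2)$ are at most $c^2|J|^2$. Multiplying these bounds and using $w(J_i)w^{-1}(J_i)\ge|J_i|^2$, we obtain $w(J)w^{-1}(J)\le(2c^2+18c^4)|J|^2$. Finally, extend $w$ to $\sZ^+$ by repeated reflection. This increases the Muckenhoupt constant by a factor of at most $9$. \qed

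Let $\|a\|_{BV}:=\|a\|_\infty+{\rm Var}(a)$ and $f_t(\tau):=f(\tau/t)$. The function $f_t$ has its only jump, of height $1$, at $t$, and
\begin{equation}\label{esaw}
T(f_t)=\frac1{2\pi i}\,Y_t\Gamma Y_t^{-1},\qquad H(f_t)=\frac{\bar t}{2\pi i}\,Y_t\Gamma_+Y_t.
\end{equation}

\begin{lemma}\label{l2}
There are $c>0$ and $\theta\in(0,1)$ such that
\[
\|T(a)\|_X+\|H(a)\|_X\le c\,\|a\|_\infty^\theta\|a\|_{BV}^{1-\theta}
\]
for all $a$ of bounded variation. In particular, these functions belong to $PC_X$, and $\|\Gamma_+\|_X<\infty$.
\end{lemma}

\proof Since $a=a_0+\int_\sT f_t\,da(t)$, (\ref{esaw}) and (W1) give
\begin{equation}\label{estech}
\|T(a)\|_w+\|H(a)\|_w\le c([w])\,\|a\|_{BV}
\end{equation}
with an increasing function $c(\cdot)$. Let $[w]\le\kappa$, and take $r$ from (W2). Interpolation between $l^2$ and $l^2(w^r)$ proves the asserted estimate on $l^2(w)$, with $\theta=1-1/r$. Lemma \ref{l1}, applied to the finite sections, transfers it to $X$. Lastly, a function of bounded variation is a uniform limit of piecewise constant functions with uniformly bounded variations. \qed

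For $z\in\sC$ let $C_z$ and $D_z$ be the triangular matrices with entries $\omega_j^{-z}\omega_l^{z-1}$ for $l\le j$ and for $l\ge j$, respectively. Their norms depend only on $\re z$. We define the {\em indices} of $X$ by
\[
\alpha:=\sup\{r\in\sR:\|D_r\|_X<\infty\},\qquad\beta:=\inf\{r\in\sR:\|C_r\|_X<\infty\}.
\]
By Hardy's inequality, $\alpha=\beta=1/p$ for $X=l^p$. Other examples are given in Section \ref{s6}.

\begin{lemma}\label{l3}
We have $0<\alpha\le\beta<1$. The norm $\|C_r\|_X$ is finite if and only if $r>\beta$, and $\|D_r\|_X$ is finite if and only if $r<\alpha$. In these cases the matrices belong to $\cM$. The indices of $X'$ are $1-\beta$ and $1-\alpha$.
\end{lemma}

\proof The entries of $C_r$ decrease as $r$ grows, and $D_r=C_{1-r}^T$. For $l\le j$,
\[
(C_r^{n+1})_{jl}=(C_r)_{jl}\sum_{l\le i_1\le\dots\le i_n\le j}\frac1{\omega_{i_1}\cdots\omega_{i_n}}\ge(C_r)_{jl}\,\frac{\log^n(\omega_j/\omega_l)}{n!}.
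\]
Hence $C_{r-\varepsilon}\le\sum_{n\ge0}\varepsilon^nC_r^{n+1}$ entrywise, and the set of $r$ with $\|C_r\|_X<\infty$ is an open half-line. It contains $1$ because $C_1\le2\Gamma_+$. Transposition gives the statements on $D_r$ and $X'$.

For $r>\beta$, the first column of $C_r$ shows that the truncations of $(\omega_j^{-r})$ are bounded in $X$. Using this for a slightly smaller $r$, we get $(\omega_j^{-r})\in X_0$ and thus $C_r\in\cM$. Likewise $(\omega_j^{r-1})\in X_0'$ and $D_r\in\cM$ for $r<\alpha$. If $\beta<r<\alpha$, pairing the two sequences would give $\sum1/\omega_j<\infty$. So $\alpha\le\beta$. \qed

In particular $(1/\omega_j)\in X_0\cap X_0'$. So $\Gamma$ and $\Gamma_+$ lie in $\cM$, as do $T(a)$ and $H(a)$ for $a$ of bounded variation, and $\eTH(PC_X)\subseteq\cM$. The shifts $T(\tau^{\pm1})$ generate all finite matrices, whence $\cK\subseteq\eT(PC_X)$. Since diagonal matrices with entries tending to zero lie in $\cK$, we also have the test
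\begin{equation}\label{esmall}
|E_{jl}|\le\frac{\varepsilon_l}{\omega_j+\omega_l}\quad\mbox{with }\varepsilon_l\to0\qquad\Longrightarrow\qquad E\equiv0.
\end{equation}

\section{The Fredholm property}\label{s3}

We abbreviate $\cA:=\eTH(PC_X)$. Let $\Pi:=\{z\in\sC:\alpha\le\re z\le\beta\}$, and let $\oP$ be its compactification by the two points $\pm i\infty$. The functions
\[
\mu(z):=\frac1{1-e^{2\pi iz}}=\frac{1+i\cot\pi z}2,\qquad\nu(z):=\frac1{2i\sin\pi z}
\]
are continuous on $\oP$, with $\mu(-i\infty)=0$, $\mu(+i\infty)=1$ and $\nu(\pm i\infty)=0$. For $a\in PC$ put
\[
[a]_t:=a(t^+)-a(t^-),\qquad m_a(t,z):=a(t^-)+[a]_t\,\mu(z).
\]
Let $\sT_+$ be the closed upper half-circle, and $O_t:=\{t,\bar t\}$. We write $\cF$ for the algebra of bounded functions on $\sT_+\times\oP$ whose value at $(t,z)$ is a square matrix indexed by $O_t$, with the supremum of the spectral norms as its norm. For $a,b\in PC_X$ we set
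\begin{equation}\label{esmb}
\smb(T(a)+H(b))(t,z):=\begin{cases}
\begin{pmatrix}m_a(t,z)&\bar t\,[b]_t\,\nu(z)\\ t\,[b]_{\bar t}\,\nu(z)&m_a(\bar t,z)\end{pmatrix}&\mbox{if }t\ne\pm1,\\[4mm]
m_a(t,z)+t\,[b]_t\,\nu(z)&\mbox{if }t=\pm1.
\end{cases}
\end{equation}
For $X=l^p$ and $z=1/p+i\lambda$ this is the symbol of \cite{RS}, up to conjugation by $\diag(1,-it)$ when $t\ne\pm1$.

\begin{theo}\label{tF}
Let $X$ be an admissible sequence lattice.\\[1mm]
$(a)$ Formula $(\ref{esmb})$ extends to a continuous algebra homomorphism $\smb:\cA\to\cF$, and there is a constant $M\ge1$ such that
\begin{equation}\label{eest}
\|\smb A\|\le M\inf_{K\in K(X)}\|A+K\|\qquad\mbox{for all }A\in\cA.
\end{equation}
$(b)$ For $A\in\cA$ the following are equivalent:
\begin{itemize}
\item[\rm(i)] $A$ is a Fredholm operator on $X$;
\item[\rm(ii)] $A$ has closed range, and its kernel or its cokernel has finite dimension;
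\item[\rm(iii)] $\smb A(t,z)$ is invertible for every $(t,z)\in\sT_+\times\oP$;
\item[\rm(iv)] $A+\cK$ is invertible in $\cA/\cK$.
\end{itemize}
\end{theo}

Thus the essential spectrum of $T(a)$ arises from the essential range of $a$ by inserting the horn $a(t^-)+[a]_t\,\mu(\oP)$ at each jump.

Besides Mergelyan's approximation theorem, the proof uses the following result of Krupnik; see \cite{Kru} or \cite[Chapter 2]{RSS}. The standard identity of degree $2n$ is $\sum_\sigma(\sgn\sigma)x_{\sigma(1)}\cdots x_{\sigma(2n)}=0$. By the Amitsur--Levitzki theorem, it holds for matrices of size at most $n$.

\begin{theo}[Krupnik]\label{tKru}
If a unital Banach algebra satisfies the standard identity of degree $2n$, then it has a family of continuous unital homomorphisms into matrix algebras of size at most $n$ such that an element is invertible if and only if all its images are invertible.
\end{theo}

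We prove Theorem \ref{tF} in six steps. Let $PS$ be the algebra of piecewise smooth functions, that is, of functions which are $C^\infty$ up to the endpoints on each arc of some finite partition of $\sT$. Let $\cA_0$ be the non-closed algebra generated by the $T(a)$ and $H(a)$ with $a\in PS$. It is dense in $\cA$.

\step{Step 1: Mellin matrices.} Let $\cH$ be the algebra of functions $\phi$ which are holomorphic on some open vertical strip containing $\Pi$ and are $O(|z|^{-n})$ there for every $n$. Functions which agree on $\Pi$ are identified. Each $\phi\in\cH$ is the Mellin transform $\phi(z)=\int_0^\infty k(u)u^{z-1}\,du$ of the smooth function $k(u)=\frac1{2\pi i}\int_{\re z=\alpha}\phi(z)u^{-z}\,dz$, which we call its kernel. We define
\[
G(\phi):=\big(\omega_l^{-1}k(\omega_j/\omega_l)\big)_{j,l\ge0}.
\]
For example, $G(\nu)=H(f)$. Choose $0<\alpha'<\alpha$ and $\beta<\beta'<1$ within the strip of $\phi$. Moving the line of integration gives the entrywise bound
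\begin{equation}\label{eG}
|G(\phi)|\le(D_{\alpha'}+C_{\beta'})\int_\sR\big(|\phi(\alpha'+iy)|+|\phi(\beta'+iy)|\big)\,dy.
\end{equation}
So $G(\phi)\in\cM$ by Lemma \ref{l3}. We say that $\phi_n\to\phi$ in $\cH$ if $(1+|z|^2)|\phi_n-\phi|\to0$ uniformly on one such strip $\alpha'\le\re z\le\beta'$. Then $G(\phi_n)\to G(\phi)$ in norm.

Two subsets of $\cH$ are dense in this sense. The first consists of the functions with kernels in $C_c^\infty(0,\infty)$. Indeed, it suffices to multiply $k$ by $\chi(n^{-1}\log u)$, where $\chi\in C_c^\infty(\sR)$ equals $1$ near $0$.

The second consists of the functions $\nu\,q(\mu)$ with a polynomial $q$. To see this, note that $e^{\varepsilon z^2}\phi\to\phi$ in $\cH$ as $\varepsilon\downarrow0$. The function $\mu$ maps the compactified strip $\alpha'\le\re z\le\beta'$ homeomorphically onto a compact set bounded by two circular arcs, which has connected complement, and $\mu$ is conformal in the interior. By Mergelyan's theorem, $e^{\varepsilon z^2}\phi/\nu$ is a uniform limit of polynomials in $\mu$ on that strip. Now multiply by $\nu$, which decays exponentially.

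\step{Step 2: Multiplication rules.} We claim that, for $\phi,\psi\in\cH$, $a,b\in PS$ and $t\in\sT$,
\begin{align}
G(\phi)Y_tG(\psi)&\equiv G(\phi\psi)\mbox{ if }t=1,\qquad G(\phi)Y_tG(\psi)\equiv0\mbox{ if }t\ne1,\label{r1}\\
T(a)Y_tG(\phi)&\equiv Y_tG(m_a(t,\cdot)\phi),\qquad G(\phi)Y_t^{-1}T(a)\equiv G(m_a(t,\cdot)\phi)Y_t^{-1},\label{r2}\\
H(a)&\equiv\sum_{s\in\sT}\bar s\,[a]_s\,Y_sG(\nu)Y_s,\label{r3}\\
T(a)T(b)&\equiv T(ab)+\sum_{s\in\sT}[a]_s[b]_s\,Y_sG(\nu^2)Y_s^{-1}.\label{r4}
\end{align}
By Step 1 we may assume that $\phi$ and $\psi$ have kernels $k,h\in C_c^\infty(0,\infty)$, which we extend to $\sR$ by zero. When considering the entry $(j,l)$ we write $N:=\omega_l$ and $x:=\omega_j/N$.

The entry of $G(\phi)Y_tG(\psi)$ is $N^{-2}\sum_it^{-i}F_x(\omega_i/N)$, where $F_x(y):=y^{-1}k(x/y)h(y)$. The functions $F_x$ have uniformly bounded variation, and they vanish unless $x$ lies in a fixed compact set. For $t=1$ the entry is therefore $N^{-1}\int F_x(y)\,dy+O(N^{-2})$, and $x\mapsto\int F_x(y)\,dy$ is the kernel of $\phi\psi$. For $t\ne1$, summation by parts shows that the entry is $O(N^{-2})$. So (\ref{r1}) follows from (\ref{esmall}).

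In (\ref{r2}) we may assume $t=1$, because $Y_t^{-1}T(a)Y_t=T(a(t\,\cdot))$. Write $k(x)=\int g(\xi)e^{-ix\xi}\,d\xi$ with a Schwartz function $g$. Then
\[
N\,(T(a)G(\phi))_{jl}=\sum_{n\in\sZ}a_nk(x-n/N)=\int_\sR g(\xi)\,a(e^{i\xi/N})\,e^{-ix\xi}\,d\xi.
\]
Let $a_*(\xi):=a(1^\pm)$ for $\pm\xi>0$. By dominated convergence, both the $L^1$-norm and the total variation of $g(\xi)(a(e^{i\xi/N})-a_*(\xi))$ tend to zero as $N\to\infty$. Hence the last integral differs by $o(1)/(1+x)$, uniformly in $x$, from
\[
\int_\sR g(\xi)a_*(\xi)e^{-ix\xi}\,d\xi=\frac{a(1^+)+a(1^-)}2\,k(x)+\frac{[a]_1}{2\pi i}\ {\rm p.v.}\!\int_0^\infty\frac{k(y)}{x-y}\,dy.
\]
This function is the kernel of $m_a(1,\cdot)\phi$, by the classical formula
\begin{equation}\label{epv}
\frac1{2\pi i}\ {\rm p.v.}\!\int_0^\infty\frac{u^{z-1}}{u-1}\,du=\mu(z)-\frac12,\qquad0<\re z<1.
\end{equation}
Now (\ref{esmall}) gives the first rule in (\ref{r2}). The second one is the transpose of the first one for $X'$. Indeed, with $\tilde a(\tau):=a(1/\tau)$ we have
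\begin{equation}\label{etr}
T(a)^T=T(\tilde a),\qquad G(\phi)^T=G(\phi(1-\cdot)),\qquad m_{\tilde a}(\bar t,1-z)=m_a(t,z).
\end{equation}

The Fourier coefficients of $a-\sum_s[a]_sf_s$ are $O(n^{-2})$, so (\ref{r3}) follows from (\ref{esaw}) and (\ref{esmall}). Finally, (\ref{r4}) follows from the identity $T(a)T(b)=T(ab)-H(a)H(\tilde b)$, from (\ref{r1}) and (\ref{r3}), and from $[\tilde b]_{\bar s}=-[b]_s$.

\step{Step 3: A dense subalgebra.} For $t\in\sT_+$ and a matrix $\Phi=(\Phi_{\tau s})_{\tau,s\in O_t}$ with entries in $\cH$, put
\[
\eG_t(\Phi):=\sum_{\tau,s\in O_t}Y_\tau G(\Phi_{\tau s})Y_s^{-1}.
\]
Let $\cB$ be the set of all operators
\begin{equation}\label{eB}
B=T(a)+\sum_{t\in\sT_+}\eG_t(\Phi_t)+K,
\end{equation}
where $a\in PS$, $K\in\cK$, and only finitely many $\Phi_t$ are non-zero. Let $\cS\subseteq\cF$ be the set of the corresponding functions
\begin{equation}\label{eS}
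S(t,z)=\diag\big(m_a(s,z)\big)_{s\in O_t}+\Phi_t(z).
\end{equation}
The values $S(t,\pm i\infty)$ determine $a$. So $S$ determines the $\Phi_t$ and the coset $B+\cK$. Since $\mu(\mu-1)=\nu^2$, we have $m_am_b=m_{ab}+[a]_s[b]_s\nu^2$ at each $s\in\sT$. Together with Step 2, this shows that $\cS$ and $\cB$ are algebras and that $S\mapsto B+\cK$ is a homomorphism. By (\ref{r3}), the function (\ref{esmb}) corresponds to $T(a)+H(b)$ when $a,b\in PS$. In particular, $\cA_0\subseteq\cB$.

We also have $\cB\subseteq\cA$. Indeed, $Y_sG(\nu)Y_s=sH(f_s)$ belongs to $\cA$ for every $s\in\sT$. Multiplying from the left by powers of $T(f_s+\frac12)$, we get $Y_sG(\nu\mu^n)Y_s\in\cA$ from (\ref{r2}). By Step 1, $Y_sG(\phi)Y_s\in\cA$ for all $\phi\in\cH$. Multiplying from the right by $Y_{\bar s}G(\nu)Y_{\bar s}$ gives $Y_sG(\phi\nu)Y_s^{-1}\in\cA$, and $\nu\cH$ is dense in $\cH$.

Suppose now that $S\in\cS$ is invertible at every point of $\sT_+\times\oP$. Then $1/a\in PS$, and the difference $S(t,\cdot)^{-1}-\diag(m_{1/a}(s,\cdot))_{s\in O_t}$ vanishes for all but finitely many $t$. For the remaining $t$, compactness shows that $S(t,\cdot)$ is invertible on a strip wider than $\Pi$. The difference then has entries in $\cH$, because $\mu$ approaches its limits exponentially. Thus $S^{-1}\in\cS$, and $B$ has an inverse modulo $\cK$ in $\cB$.

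\step{Step 4: Approximate eigenvectors.} Fix $z\in\Pi$. We show that there are unit vectors $u_n\in l^0$ which tend to zero coordinatewise and satisfy
\begin{equation}\label{eeig}
\|G(\phi)u_n-\phi(z)u_n\|\to0\qquad\mbox{for all }\phi\in\cH.
\end{equation}
For $u\in l^0$ put $\eta_j:=\omega_j^zu_j$, $\eta_{-1}:=0$ and $(\partial u)_j:=\omega_j^{1-z}(\eta_j-\eta_{j-1})$. The operator $\partial$ maps $l^0$ onto the kernel in $l^0$ of the functional $\ell(y):=\sum\omega_l^{z-1}y_l$. If $y=\partial u$, then
\begin{equation}\label{einv}
u_j=\omega_j^{-z}\sum_{l\le j}\omega_l^{z-1}y_l=-\omega_j^{-z}\sum_{l>j}\omega_l^{z-1}y_l.
\end{equation}
Assume that $\|u\|\le c\|\partial u\|$ for all $u\in l^0$. If $\ell$ is bounded on $l^0\subseteq X$, we can move any $y\in l^0$ into $\ker\ell$ by changing $y_0$, which increases the norm by a bounded factor. The second formula in (\ref{einv}) does not involve $y_0$, and so it gives $\|D_z\|_X<\infty$. If $\ell$ is unbounded, then $\ker\ell$ is dense in $l^0$. The first formula, in which $u_j$ depends on finitely many coordinates only, then gives $\|C_z\|_X\le c$. Both conclusions contradict Lemma \ref{l3}. Hence there are unit vectors $u_n\in l^0$ with $\|\partial u_n\|\to0$. By (\ref{einv}) they tend to zero coordinatewise.

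It suffices to verify (\ref{eeig}) when $\phi$ has a kernel $k\in C_c^\infty(0,\infty)$. Then
\[
(G(\phi)u)_j=\omega_j^{-z}\sum_lc_{jl}\eta_l,\qquad c_{jl}:=\omega_l^{-1}(\omega_j/\omega_l)^zk(\omega_j/\omega_l).
\]
The sums $\sum_l|c_{jl}|$ are bounded. The sums $\sum_lc_{jl}$ are Riemann sums, and they equal $\phi(z)+\varepsilon_j$ with $\varepsilon_j\to0$. If $c_{jl}\ne0$, then $\omega_i$ is comparable to $\omega_j$ for all $i$ between $j$ and $l$, so that $|\omega_j^{-z}(\eta_l-\eta_j)|\le c\,(\Gamma_+|\partial u|)_j$. Consequently
\[
|(G(\phi)u)_j-\phi(z)u_j|\le|\varepsilon_ju_j|+c'\,(\Gamma_+|\partial u|)_j,
\]
and (\ref{eeig}) follows.

Given finitely many operators $K_i\in K(X)$, we can arrange in addition that $K_iu_n\to0$. Pass to a subsequence along which all $K_iu_n$ converge. Then replace $u_n$ by the normalization of $u_n-u_{n'}$, where $n'>n$ is so large that $\|u_n-u_{n'}\|\ge1/2$.

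\step{Step 5: The symbol, and necessity.} Fix $(t,z)\in\sT_+\times\Pi$. For a vector $\xi=(\xi_s)_{s\in O_t}$ with Euclidean norm $|\xi|$, put $U_n\xi:=\sum_s\xi_sY_su_n$. Let $\phi_0(\zeta):=e^{(\zeta-z)^2}$. Then $\|u_n-G(\phi_0)u_n\|\to0$, and by (\ref{eG}) the norm of $G(\phi_0)$ is bounded independently of $z$. From (\ref{r1}) we get $\|G(\phi_0)Y_s^{-1}U_n\xi-\xi_su_n\|\to0$. Therefore
\begin{equation}\label{eU}
c^{-1}|\xi|\le\liminf\|U_n\xi\|\le\limsup\|U_n\xi\|\le2|\xi|,
\end{equation}
with $c$ independent of $(t,z)$. Let $B$ and $S$ be as in (\ref{eB}) and (\ref{eS}). Step 2 gives $BY_sG(\phi_0)\equiv\sum_{\tau\in O_t}Y_\tau G(S_{\tau s}(t,\cdot)\phi_0)$. Applying this to $u_n$, we obtain
\begin{equation}\label{eint}
\|BU_n\xi-U_nS(t,z)\xi\|\to0.
\end{equation}
For a given $K\in K(X)$ we may assume that $KU_n\xi\to0$. Then (\ref{eU}) and (\ref{eint}) yield $\|S(t,z)\|\le2c\|B+K\|$, and by continuity this also holds for $z=\pm i\infty$. So $\smb B:=S$ is well defined on $\cB$, and it extends to a homomorphism on $\cA$ which satisfies (\ref{eest}). Formula (\ref{esmb}) persists for $a,b\in PC_X$ by continuity. This proves assertion $(a)$. Moreover, (\ref{eint}) holds for every $A\in\cA$, with $\smb A$ in place of $S$.

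Next we prove that (ii) implies (iii). If $A$ has closed range and a kernel of finite dimension, then $\|x\|\le c_1\|Ax\|+\|Kx\|$ for all $x$, with some $K$ of finite rank. Inserting $x=U_n\xi$ gives $|\xi|\le2cc_1|\smb A(t,z)\xi|$ on $\sT_+\times\Pi$, and hence on $\sT_+\times\oP$.

If instead the range of $A$ has finite codimension, then $A^*$ has closed range and a kernel of finite dimension. So does its restriction $A^T$ to the closed invariant subspace $X_0'$, which is an admissible lattice. The matrix $\smb A^T(t,1-z)$ arises from $\smb A(t,z)$ by reflection in the antidiagonal. This holds for the generators by (\ref{etr}), and both operations reverse products. Thus the first case applies.

\step{Step 6: Sufficiency.} We first show that the spectral radius $r(A+\cK)$ in $\cA/\cK$ satisfies
\begin{equation}\label{erad}
r(A+\cK)\le\|\smb A\|\qquad\mbox{for all }A\in\cA.
\end{equation}
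For $A\in\cB$ this follows from the end of Step 3. The algebra $\cB/\cK\cong\cS$ satisfies the standard identity of degree $4$, and so does its closure $\cA/\cK$. Let $\pi$ be one of the homomorphisms from Theorem \ref{tKru}. Then $r(\pi(A+\cK))\le\|\smb A\|$ for $A\in\cB$. The spectral radius is continuous on matrices, so this inequality extends to all $A\in\cA$. Taking the supremum over $\pi$ proves (\ref{erad}).

For $A\in\cA$, the function $\smb A$ is a uniform limit of functions in $\cS$. It therefore has the form (\ref{eS}) with a function $a\in PC$, which we call the {\em principal part} of $A$. The $\Phi_t$ are now continuous on $\oP$ and vanish at $\pm i\infty$, and for each $\varepsilon>0$ we have $|[a]_t|+|[a]_{\bar t}|+\sup_z\|\Phi_t(z)\|<\varepsilon$ for all but finitely many $t$.

Assume (iii). Then all $a(t^\pm)$ are non-zero, hence bounded away from zero. So $(\smb A)^{-1}$ is bounded outside finitely many fibres $\{t\}\times\oP$, and on these it is bounded by compactness. Choose $B\in\cB$ close to $A$, and use Step 3 to find $B'\in\cB$ with $\smb B'=(\smb B)^{-1}$. If $B$ is close enough, the symbols of $I-AB'$ and $I-B'A$ have norm less than $1$. By (\ref{erad}), $AB'$ and $B'A$ are invertible in $\cA$ modulo $\cK$, which gives (iv). The implications (iv)$\Rightarrow$(i)$\Rightarrow$(ii) are clear. This completes the proof of Theorem \ref{tF}. \qed

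\section{The kernel of the symbol}\label{s4}

Inequality (\ref{eest}) cannot be reversed in general, since for $X=l^p$ with $p\ne2$ the multiplier norm is not equivalent to the supremum norm. Nevertheless, no information is lost in passing to the symbol.

\begin{theo}\label{tK}
For $A\in\eTH(PC_X)$ the following are equivalent: $\smb A=0$; $A$ is compact; $A\in\cK$.
\end{theo}

\begin{coro}\label{cR}
The Banach algebras $\eTH(PC_X)/\cK$ and $\eT(PC_X)/\cK$ are semisimple. In particular, $\eT(PC_p)/K(l^p)$ has trivial radical for every $p\in(1,\infty)$.
\end{coro}

\proof Let $R+\cK$ lie in the radical of $\cA/\cK$. Then $1-\smb(AR)$ is invertible for every $A\in\cA$. At a point $(t,z)\in\sT_+\times\Pi$, the symbols of the operators $\eG_t(\Phi)$ take all matrix values. Hence $\smb R(t,z)=0$, and $\smb R=0$ by continuity.

If $R+\cK$ lies in the radical of $\eT(PC_X)/\cK$, then $\lambda I-R$ is Fredholm for all $\lambda\ne0$. Since $\smb R$ is diagonal, it vanishes. In both cases $R\in\cK$ by Theorem \ref{tK}. \qed

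For the proof of Theorem \ref{tK} we compare $X$ with a Hilbert space. Fix $\rho\in[\alpha,\beta]$ and put $v_j:=\omega_j^{2\rho-1}$. Then $[v]<\infty$, and by Hardy's inequality both indices of the admissible lattice $l^2(v)$ are equal to $\rho$. An element of $\cA_0$ acts on both $X$ and $l^2(v)$. Its symbol relative to $l^2(v)$ is the restriction of its symbol relative to $X$.

\begin{lemma}\label{lH}
If $B\in\cA_0$, then $\lim_{m\to\infty}\|Q_mBQ_m\|_v\le\|\smb B\|$.
\end{lemma}

\proof In this proof, $\cH$, $\cB$, $\cK$ and $\smb$ refer to $l^2(v)$. Put $\gamma:=1-2\rho$ and $u:=\omega_j/\omega_l$. The Hilbert space adjoint of a matrix $B$ has the entries $(B^\star)_{jl}=u^\gamma\,\overline{B_{lj}}$. We claim that $B\in\cB$ implies $B^\star\in\cB$ and $\smb B^\star=(\smb B)^*$.

A change of variables gives $G(\phi)^\star=G(\phi^\star)$ with $\phi^\star(z):=\overline{\phi(2\rho-\bar z)}$. This proves the claim for the operators $\eG_t(\Phi)$.

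For $a\in PS$, the matrix $T(a)^\star-T(\bar a)$ has the entries $(\bar a)_{j-l}(u^\gamma-1)$. By (\ref{epv}), the function $(u^\gamma-1)/(2\pi i(u-1))$ is the kernel of $\psi(z):=\mu(z+\gamma)-\mu(z)$, and $\psi\in\cH$. The Fourier coefficients of $\bar a-\sum_s[\bar a]_sf_s$ are $O(n^{-2})$. Hence
\[
T(a)^\star=T(\bar a)+\sum_s[\bar a]_s\,Y_sG(\psi)Y_s^{-1}+E,\qquad|E_{jl}|\le\frac{c\,|G(\psi)_{jl}|}{1+|j-l|}.
\]
The part of $E$ with $|j-l|>m$ has norm $O(1/m)$ by (\ref{eG}). The remaining band matrix has entries tending to zero. So $E\in\cK$. The symbol of $T(a)^\star$ is therefore diagonal, with entries $m_{\bar a}(s,z+\gamma)$. These equal $\overline{m_a(s,z)}$ for $\re z=\rho$, because then $\mu(z+\gamma)=\mu(1-\bar z)=\overline{\mu(z)}$. The claim is proved.

By (\ref{erad}), the essential spectral radius of $B^\star B$ is at most $\|\smb B\|^2$. On a Hilbert space this radius is the square of the essential norm of $B$, and the essential norm is $\lim\|Q_mBQ_m\|_v$. \qed

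\noindent{\bf Proof of Theorem \ref{tK}.} In view of (\ref{eest}), we only have to show that $\smb A=0$ implies $A\in\cK$. The idea is to approximate $A$ twice. The first approximant is controlled slightly beyond $X$ on an interpolation scale, and a second, much better one makes it small slightly before $X$.

Take $\kappa$ from Lemma \ref{l1} and $r,\kappa_1$ from (W2), and fix $\varepsilon>0$ with $(1+\varepsilon)/r+\varepsilon\le1$. For a weight $w$ put $w_\theta:=v^{1-\theta}w^\theta$. If $[w]\le\kappa$, then (W3) shows that $w_{1+\varepsilon}=(w^r)^{(1+\varepsilon)/r}(v^{-1})^\varepsilon$ satisfies $[w_{1+\varepsilon}]\le\kappa_1[v]$.

Let $0<\eta<1$. We make four choices, in the following order.
\begin{enumerate}
\item Choose $B\in\cA_0$ with $\|A-B\|_X<\eta$. By (\ref{estech}) there is a constant $c_B\ge1$ which bounds $\|B\|_w$ and $\|B\|_{w_{1+\varepsilon}}$ for all $w$ with $[w]\le\kappa$.
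\item Choose $\delta\in(0,1)$ so small that $\lambda:=\delta/(\delta+\varepsilon)$ satisfies $(c_B/\eta)^\lambda\le2$.
\item Choose $\eta'\in(0,\eta)$ with $(2M\eta')^\delta(17c_B)^{1-\delta}\le\eta$, and $B'\in\cA_0$ with $\|A-B'\|_X<\eta'$.
\item Since $\smb A=0$, we have $\|\smb B\|\le M\eta$ and $\|\smb B'\|\le M\eta'$. By Lemma \ref{lH}, choose $m$ with $\|Q_mBQ_m\|_v\le2M\eta$ and $\|Q_mB'Q_m\|_v\le2M\eta'$.
\end{enumerate}
Let $n>m$ and $R:=P_nQ_m$, and consider the finite matrices $B_1:=RBR$, $B_2:=RB'R$ and $E:=B_1-B_2$. We have $\|E\|_X\le2\eta$ and $\|E\|_v\le4M\eta$. Lemma \ref{l1} provides a weight $w$ with
\[
[w]\le\kappa,\qquad\|B_1\|_X\le3\|B_1\|_w,\qquad\|E\|_w\le16\eta.
\]
In particular, $\|B_2\|_w\le c_B+16\eta\le17c_B$. Interpolating between $w_0=v$ and $w_1=w$, we find
\[
\|B_1\|_{w_{1-\delta}}\le\|E\|_{w_{1-\delta}}+\|B_2\|_{w_{1-\delta}}\le16M\eta+(2M\eta')^\delta(17c_B)^{1-\delta}\le17M\eta.
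\]
Since $1=(1-\lambda)(1-\delta)+\lambda(1+\varepsilon)$, a second interpolation gives
\[
\|B_1\|_w\le(17M\eta)^{1-\lambda}c_B^\lambda\le17M\eta\,(c_B/\eta)^\lambda\le34M\eta.
\]
Thus $\|B_1\|_X\le102M\eta$ for every $n$, whence $\|Q_mAQ_m\|_X\le103M\eta$. As $A\equiv Q_mAQ_m$ and $\eta$ is arbitrary, $A\in\cK$. \qed

\section{The index formula}\label{s5}

Let $A\in\cA$ be a Fredholm operator with principal part $a$. Recall that $a$ is read off from $\smb A(t,\pm i\infty)=\diag(a(s^\pm))_{s\in O_t}$. Fix any $\rho\in[\alpha,\beta]$ and let $\overline\sR:=[-\infty,\infty]$. Following \cite{RS}, we define a function on $\sT_+\times\overline\sR$ by
\[
W_A(t,\lambda):=\frac{\det\smb A(t,\rho+i\lambda)}{d(t)},\qquad
d(t):=\begin{cases}a(1^-)&\mbox{if }t=1,\\ a(\bar t^+)\,a(\bar t^-)&\mbox{if }t\ne\pm1,\\ a((-1)^+)&\mbox{if }t=-1.\end{cases}
\]
Order $\sT_+\times\overline\sR$ lexicographically, with $t$ running from $1$ to $-1$. With the order topology it is compact and connected.

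Suppose first that $A\in\cB$. Outside finitely many fibres we have $W_A(t,\lambda)=a(t)/a(\bar t)$. On a fibre with $t\ne\pm1$, the function $W_A$ runs from $a(t^-)/a(\bar t^+)$ to $a(t^+)/a(\bar t^-)$. On the fibre $t=1$ it runs from $1$ to $a(1^+)/a(1^-)$, and on the fibre $t=-1$ from $a((-1)^-)/a((-1)^+)$ to $1$. So $W_A$ is continuous, has no zeros, and equals $1$ at both ends. By uniform approximation and Theorem \ref{tF}, the same is true for every Fredholm operator $A\in\cA$. We write $\wind W_A$ for the increment of a continuous argument of $W_A$, divided by $2\pi$.

\begin{theo}\label{tI}
If $A\in\eTH(PC_X)$ is a Fredholm operator, then $\ind A=-\wind W_A$, for every choice of $\rho\in[\alpha,\beta]$.
\end{theo}

We first treat operators whose symbol is non-trivial on one fibre only.

\begin{lemma}\label{lI}
Let $t\in\sT_+$, and let $I+\eG_t(\Phi)$ and $I+\eG_t(\Psi)$ be Fredholm operators. If $\det(1+\Phi)$ and $\det(1+\Psi)$ have the same winding number along the line $\re z=\rho$, then the two operators have the same index.
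\end{lemma}

\proof On the compactified line, $1+\Phi$ and $1+\Psi$ are loops of invertible matrices based at the identity. They are homotopic as such, since the determinant induces an isomorphism of fundamental groups. The restrictions of the functions in $\cH$ are dense in $C_0(\rho+i\sR)$, as they include the translates of a Gaussian. So the homotopy can be replaced by a polygonal path $1+\Phi_s$, $0\le s\le1$, from $1+\Phi$ to $1+\Psi$, whose vertices $\Phi_s$ have entries in $\cH$. By compactness, there is an $\varepsilon\in(0,1)$ such that all $1+\Phi_s$ are invertible for $|\re z-\rho|\le\varepsilon$.

For $0<\theta\le1$ put $\Phi^{\theta}(z):=\Phi(\rho+\theta(z-\rho))$. The substitution maps $\Pi$ into $\Pi$, and for $\theta=\varepsilon$ it maps $\Pi$ into the strip $|\re z-\rho|\le\varepsilon$. Now follow the path $\Phi^\theta$ from $\theta=1$ to $\theta=\varepsilon$, then the path $\Phi_s^\varepsilon$, and then the path $\Psi^\theta$ back to $\theta=1$. By Step 1 of Section \ref{s3} and Theorem \ref{tF}, this yields a norm continuous path of Fredholm operators from $I+\eG_t(\Phi)$ to $I+\eG_t(\Psi)$. \qed

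\noindent{\bf Proof of Theorem \ref{tI}.} Put $\Delta(A):=\ind A+\wind W_A$. On the set of Fredholm operators in $\cA$, the function $\Delta$ is locally constant, depends only on $A+\cK$, and satisfies $\Delta(AB)=\Delta(A)+\Delta(B)$. In particular, $\Delta(e^A)=0$ for all $A\in\cA$. By density it suffices to prove that $\Delta(B)=0$ for Fredholm operators $B\in\cB$.

The principal part of $B$ can be written as $e^c$ with $c\in PS$, since $c$ is allowed to jump. The symbol of $e^{-T(c)}$ is $\diag(e^{-m_c(s,z)})_{s\in O_t}$, and this function lies in $\cS$. By Theorem \ref{tK}, $e^{-T(c)}$ belongs to $\cB$, and its principal part is $e^{-c}$. Hence, by (\ref{r1}),
\begin{equation}\label{efac}
e^{-T(c)}B\equiv I+\sum_t\eG_t(\Phi_t)\equiv\prod_t\big(I+\eG_t(\Phi_t)\big)
\end{equation}
with finitely many factors, all of them Fredholm. It remains to show that $\Delta$ vanishes at every Fredholm operator $I+\eG_t(\Phi)$.

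Fix $t$, and apply (\ref{efac}) to the shift $V=T(\tau)$, choosing the logarithm $c$ of $\tau$ with its only jump at $t$. Then there is just one factor, say $I+\eG_t(\Psi)$. The shift has index $-1$ and $W_V(\tau,\lambda)=\tau^2$, which winds once around the origin as $\tau$ traverses $\sT_+$. So $I+\eG_t(\Psi)$ has index $-1$, and $\det(1+\Psi)$ has winding number $1$. For $n\in\sZ$, the operator $I+\eG_t((1+\Psi)^n-1)$ therefore has index $-n$ and winding number $n$. By Lemma \ref{lI}, every Fredholm operator $I+\eG_t(\Phi)$ with winding number $n$ has index $-n$. \qed

\section{Special spaces and the matrix case}\label{s6}

The symbol and the index formula involve $X$ only through $\alpha$ and $\beta$. Theorems \ref{tF} and \ref{tI} thus have the following consequence.

\begin{coro}
Let $A$ be a finite sum of finite products of Toeplitz and Hankel matrices with generating functions of bounded variation. Then $A$ is Fredholm on $X$ if and only if it is Fredholm on $l^p$ for every $p$ with $\alpha\le1/p\le\beta$. In that case its index is the same on all these spaces.
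\end{coro}

The indices can be computed from dyadic blocks. Let $J_m:=\{2^m-1,\dots,2^{m+1}-2\}$, and let $Z$ be the lattice of sequences $(c_m)$ with the norm $\|\sum c_m\chi_{J_m}\|_X$. Denote the forward and backward shifts on $Z$ by $V_+$ and $V_-$. For $n\ge1$, the entries of $C_r$ on $J_{m+n}\times J_m$ are comparable to $2^{-m}2^{-nr}$. The block diagonal part of $C_r$ and the operator of averaging over the blocks are dominated by multiples of $\Gamma_+$. So $C_r$ is bounded on $X$ if and only if the positive matrix $\sum_n2^{-nr}V_+^n$ is bounded on $Z$. In the same way $D_r$ corresponds to $\sum_n2^{nr}V_-^n$. It follows that
\[
\alpha=-\log_2r(V_-),\qquad\beta=\log_2r(V_+).
\]
For the space with norm $(\sum|x_j|^pw_j)^{1/p}$ and an $A_p$ weight $w$, this reads
\[
\alpha=\lim_{n\to\infty}\frac1{pn}\log_2\inf_m\frac{w(J_{m+n})}{w(J_m)},\qquad
\beta=\lim_{n\to\infty}\frac1{pn}\log_2\sup_m\frac{w(J_{m+n})}{w(J_m)}.
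\]
For a rearrangement-invariant space, $\alpha$ and $\beta$ are the Boyd indices \cite{Boyd}, normalized so that both equal $1/p$ for $l^p$.

Finally, Theorems \ref{tF}, \ref{tK} and \ref{tI} remain true for $N\times N$ matrices over $\cA$ acting on $X^N$. The symbol is taken entrywise, and $a$ is replaced by $\det a$ in the definition of $d(t)$. Theorem \ref{tF}$(a)$ and Theorem \ref{tK} are applied to each entry. In the other proofs one takes $\xi_s\in\sC^N$ in Step 5, the standard identity of degree $4N$ in Step 6, and the function $\diag(\tau,1,\dots,1)$ in place of $\tau$ in Section \ref{s5}. The logarithm $c$ needed in (\ref{efac}) exists because an invertible piecewise smooth matrix function has a smooth logarithm on each arc of a sufficiently fine partition.

\end{document}
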